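# Sharper Bounds for Pseudo-Deterministic Counting and Shift Finding

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pseudo-deterministic algorithm has one canonical output for each input, and returns it with probability at least $1-\varepsilon$. Such algorithms are known to need $\Omega(\log n)$ bits of space to approximately count up to $n$ stream items, but the known proof gives only a small fraction of the $\log n$ bits used by an exact counter. We prove a lower bound of $((1-2\varepsilon)^2-o(1))\log n$ bits, so exact counting is asymptotically optimal when $\varepsilon\to0$. We also show that a loss linear in $\varepsilon$ is necessary, by giving an algorithm that uses $(1-1/\lceil1/\varepsilon\rceil+o(1))\log n$ bits. The optimal leading constant is therefore $1-\Theta(\varepsilon)$.

Our main tool is an entropy bound for the Shift Finding problem of Braverman, Krauthgamer, Krishnan and Sapir [ICALP 2023], who asked whether this problem can be solved with $\operatorname{polylog}n$ queries. We answer affirmatively: $O(\log n\log\log n)$ randomized queries suffice, and so do $O(\log n(\log\log n)^2)$ deterministic queries.

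## 1 Introduction

Counting the items in a stream is the oldest problem of the streaming model. An exact counter for $n$ items takes about $\log n$ bits, whereas Morris's randomized counter [Mor78] gives a constant-factor approximation with $O(\log\log n)$ bits. Its estimate, however, changes from one execution to the next. Pseudo-determinism, introduced by Gat and Goldwasser [GG11] and brought to streaming by Goldwasser, Grossman, Mohanty and Woodruff [GGMW20], rules out this behavior.

**Definition 1.1.** A streaming algorithm $A$ is *pseudo-deterministic* (PD) *with error* $\varepsilon<1/2$ if there is a function $F$, called its *canonical function*, such that $\Pr[A(\sigma)=F(\sigma)]\ge1-\varepsilon$ for every input stream $\sigma$.

Braverman, Krauthgamer, Krishnan and Sapir [BKKS23] proved that PD approximate counting requires $\Omega(\sqrt{\log n/\log\log n})$ bits. Independently, Grossman, Gupta and Sellke [GGS23] proved an $\Omega(\log n)$ bound. Their argument gives about $\frac1{34}\log n$ bits at error $10^{-4}$, and handles larger errors by amplification, which lowers the constant further. As far as we know, no algorithm with a leading constant below $1$ was known. Thus the number of memory states was undetermined by a large polynomial factor, and the following question remained.

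> *How much of an exact counter's memory can a PD algorithm save?*

### 1.1 Main Result: Approximate Counting

We state the lower bound for the promise problem $\mathrm{AC}_{c,n}$, which asks to distinguish at most $n$ items from more than $cn$ items (Definition 2.1).

**Theorem 1.2 (Main Result).** *Fix $\varepsilon\in(0,1/2)$. For every $c>1$, every PD algorithm with error $\varepsilon$ for $\mathrm{AC}_{c,n}$ uses at least*
$$\big((1-2\varepsilon)^2-o(1)\big)\log n$$
*bits of space. The $o(1)$ term does not depend on $c$, so $c$ may be an arbitrary function of $n$.*

In particular, error $o(1)$ forces $(1-o(1))\log n$ bits, which is optimal. One might expect the same bound for every fixed error. Our second result shows that this is false.

**Theorem 1.3 (Upper Bound).** *Fix $c>1$ and an integer $K\ge3$. The number of items in a stream of length at most $N$ can be $c$-approximated by a PD algorithm*

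*(a) with error $1/K$, using $(1-1/K)\log N+O(\log\log N)$ bits;*

*(b) with error $\frac12-\frac1{40K}$, using $\frac1K\log N+O(\log\log N)$ bits.*

For fixed $c$, both theorems apply to both versions of the problem. Indeed, a $c$-approximation solves $\mathrm{AC}_{c^2,n}$, and a $c^{1/3}$-approximation solves $\mathrm{AC}_{c,n}$. Hence the optimal leading constant is $1-\Theta(\varepsilon)$, and it tends to $0$ as $\varepsilon\to1/2$. We do not determine its exact value for a fixed $\varepsilon$. At the error $1/10$ used in [BKKS23], it lies between $0.64$ and $0.9$.

**Table 1.** Space (in bits) for PD $2$-approximate counting, omitting lower-order terms.

| Error | Lower bound | Upper bound | Reference |
|---|---|---|---|
| $1/10$ | $\Omega(\sqrt{\log n/\log\log n})$ | $\log n$ | [BKKS23] |
| $1/3$ | $\Omega(\log n)$ | $\log n$ | [GGS23] |
| $10^{-4}$ | $\frac1{34}\log n$ | $\log n$ | proof in [GGS23] |
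| fixed $\varepsilon<1/2$ | $(1-2\varepsilon)^2\log n$ | $(1-1/\lceil1/\varepsilon\rceil)\log n$ | Theorems 1.2, 1.3 |
| $o(1)$ | $\log n$ | $\log n$ | Theorem 1.2 |

### 1.2 Main Technique: The Shift Finding Problem

Call $F:\mathbb Z\to\{0,1\}$ *step-like* if it is $0$ at all sufficiently small integers and $1$ at all sufficiently large ones.

**Definition 1.4 (Shift Finding [BKKS23]).** We are given a function $F$ that equals $0$ on $(-\infty,n]$ and $1$ on $(cn,\infty)$. For an unknown integer $s^*\in[0,n]$, a query $x\in[0,cn]$ returns $F(x+s^*)$. The task is to find $s^*$, with probability $9/10$ if the algorithm is randomized.

Suppose our knowledge of the shift is described by a random variable $X$. A useful query is one for which both answers are likely, so define
$$\operatorname{bal}(F,X)=\max_{x\in\mathbb Z}\ \min_{b\in\{0,1\}}\Pr[F(x+X)=b].$$
All our results except Theorem 1.3 rest on the following bound.

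**Theorem 1.5 (Balanced Query).** *There is an absolute constant $c_0\in(0,1/2]$ with the following property. Let $F$ be step-like, and let $X$ be a random integer in $[0,n]$ with entropy $H(X)\ge4$. Then*
$$\operatorname{bal}(F,X)\ \ge\ \frac{c_0\,y}{\log(2/y)},\qquad\text{where } y=\frac{H(X)}{\log(n+1)}.$$

The proof, in Section 3, is by bootstrapping. Balanced queries imply a lower bound on one-way communication. Conversely, a distribution without balanced queries yields a cheap one-way protocol for a different step-like function. Alternating these two facts turns a trivial bound into Theorem 1.5.

#### 1.2.1 Connection to PD Counting

The canonical function of a PD counter is step-like. We show that a counter with few states lets us replace a shift $X$ by a less informative message, from which every $F(x+X)$ can still be predicted. We then choose $X$ to maximize, roughly, the amount of information that this message saves.

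Maximality implies that the message explains only a limited fraction of the variance of any function of $X$. On the other hand, Theorem 1.5 lets us find a query $x$ for which $F(x+X)$ is nearly unbiased. The message explains about a $(1-2\varepsilon)^2$ fraction of the variance of this bit. Comparing the two statements gives Theorem 1.2.

#### 1.2.2 An Algorithm for Shift Finding

Shift Finding requires $\Omega(\log n)$ queries, since each answer is one bit. The algorithm of [BKKS23] makes $O(\sqrt{cn})$ queries. That paper also announces an $O((cn)^{1/3}\log n)$ bound, following an observation of Kiss, and asks whether polylogarithmically many queries suffice.

**Theorem 1.6 (Shift Finding Algorithm).** *Shift Finding has a randomized algorithm that makes $O(\log n\log\log n)$ queries, and a deterministic algorithm that makes $O(\log n(\log\log n)^2)$ queries. Both bounds are independent of $c$.*

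We leave open whether $O(\log n)$ queries suffice.

### 1.3 Related Work

**PD counting.** The link between PD counting, Shift Finding and one-way communication is due to [BKKS23]. From [GGS23] we take the view of a counter as a Markov chain that behaves like a mixture of nearly periodic parts. They obtain this structure from return times and finish with Fourier analysis, whereas we use entropy for both steps. Counting modulo a random prime, which we use in Theorem 1.3, is a classical device that also appears as an example in [GGS23]. Comparing magnitudes through sums of Chinese-remainder fractions is standard in residue number systems.

**Entropy methods.** Lemma 2.2 is due to Kaimanovich and Vershik [KV83]. Lemma 3.1 is an entropy version of the lower bound on one-way communication by Littlestone dimension (see [FX14]). The sampling in Lemma 3.2 is in the spirit of Croot and Sisask [CS10]. Lemma 4.2 passes from independent copies of an extremizer to their sum and its fibers. This idea comes from Ball's inequality in Brascamp–Lieb theory (see [BCCT08]), and its entropy forms appear in [GN14, GGMT25]. The perturbation in Lemma 4.3 is the usual way to bound maximal correlation by a strong data processing inequality [AG76].

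## 2 Preliminaries

Logarithms are in base $2$, $n$ is sufficiently large, and $L=\log(n+1)$. Shifts, queries and times are integers. The binary entropy function $h_2$ satisfies $2u\le h_2(u)\le2\sqrt u$ for $u\in[0,1/2]$.

**Definition 2.1 (Approximate counting).** An input to $\mathrm{AC}_{c,n}$ consists of $t\le(c+1)n$ identical items. The canonical output must be $0$ when $t\le n$ and $1$ when $t>cn$. For the other lengths it is unconstrained, but the algorithm must still be PD.

As in [GGS23], an algorithm with $b$ bits of space is a time-homogeneous Markov chain with at most $2^b$ states that takes one step per item. Its output is a possibly randomized function of the final state. Thus we charge for the memory kept between items. We extend the canonical function of an algorithm for $\mathrm{AC}_{c,n}$ to $\mathbb Z$ by zeros on the left and ones on the right, which makes it step-like.

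Any two shifts $s<s'$ of a step-like $F$ are *separated* by some query. Namely, if $l$ is the first position with $F(l)=1$ and $x=l-s'$, then $F(x+s)=0$ and $F(x+s')=1$. This is one half of the short witness of [BKKS23].

For independent $T$ and $X$, we often use the identity $I(T;T+X)=H(T+X)-H(X)$.

**Lemma 2.2 ([KV83]).** *Let $X_0,X_1,\dots$ be i.i.d. finitely supported integers, and let $Y_j=X_1+\dots+X_j$. Then $I(X_0;X_0+Y_j)\le H(Y_j)/j$.*

*Proof.* The numbers $I(X_0;X_0+Y_i)=H(Y_{i+1})-H(Y_i)$ are nonincreasing in $i$, by data processing. Their sum over $0\le i<j$ is $H(Y_j)$. ∎

## 3 Balanced Queries via One-Way Communication

This section proves Theorem 1.5. For $1\le h\le L$, let $q(h)$ be the infimum of $\operatorname{bal}(F,X)$ over all step-like $F$ and all $X$ on $[0,n]$ with $H(X)\ge h$. The function $q$ is nondecreasing. Put $u(h)=\ln(2/q(h))$.

We start from the weak bound
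$$q(1)\ge\frac1{4n^2}.\tag{1}$$
To see it, suppose $H(X)\ge1$, and let $w$ be the mass outside the likeliest value of $X$. Then $h_2(w)+w\log n\ge1$, so $w\ge1/(4n)$. The two likeliest values therefore have mass at least $1/(4n^2)$ each, and some query separates them.

**Lemma 3.1.** *Let $G$ be step-like, and let $T$ be a random integer in $[0,n]$ with $H(T)\ge2h$, where $h\ge1$. Let $M$ be a random variable. Suppose that for every $x$ there is a guess for $G(x+T)$, depending only on $M$, that errs with probability at most $q(h)^2/4$ conditioned on any value of $T$. Then $I(T;M)\ge h/2$.*

*Proof.* Write $q=q(h)$. We build a decision tree for $T$, identifying each node with the event that it is reached. If the conditional entropy of $T$ at a node is below $h$, the node is a leaf. Otherwise, we query an $x$ for which both values of $Z=G(x+T)$ have conditional probability at least $q$. The support shrinks with every query, so the tree is finite. The leaf $\Lambda$ reached by $T$ satisfies
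$$H(\Lambda)=H(T)-H(T\mid\Lambda)\ge h.$$

At an internal node $\nu$, we have $H(Z\mid\nu)\ge h_2(q)\ge2q$. The event $\nu$ is determined by $T$, so the guess for $Z$ still errs with probability at most $q^2/4$ given $\nu$. Fano's inequality gives
$$H(Z\mid M,\nu)\le h_2(q^2/4)\le q\le\tfrac12H(Z\mid\nu).$$
Multiply by $\Pr[\nu]$ and sum over the internal nodes. By the chain rule, $H(\Lambda\mid M)\le H(\Lambda)/2$. Hence $I(T;M)\ge I(\Lambda;M)\ge h/2$. ∎

**Lemma 3.2.** *Let $T$ be as in Lemma 3.1, let $F$ be step-like, and let $X$ be a finitely supported integer independent of $T$. If $\operatorname{bal}(F,X)\le\frac12-\delta$ for some $\delta>0$, then*
$$I(T;T+X)\ge\frac{\delta^2h}{4u(h)}.$$

*Proof.* Let $G(x)$ be the likelier value of $F(x+X)$. Since $X$ is bounded, $G$ is step-like. Take $k=\lceil u(h)/\delta^2\rceil\le2u(h)/\delta^2$ independent copies $X_1,\dots,X_k$ of $X$, and let $M=(T+X_1,\dots,T+X_k)$.

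Given $T$, the bits $F(x+T+X_a)$ are independent, and each equals $G(x+T)$ with probability at least $\frac12+\delta$. By Hoeffding's inequality, their majority errs with probability at most $e^{-2\delta^2k}\le q(h)^2/4$. Lemma 3.1 now gives
$$h/2\le I(T;M)\le k\,I(T;T+X),$$
where the last step uses that the coordinates of $M$ are independent given $T$. ∎

**Lemma 3.3.** *For $1\le h\le L/2$, we have $1/q(2h)\le C\,(L/h)\,u(h)$, where $C=3072$.*

*Proof.* Let $F$ be step-like, let $X$ on $[0,n]$ have $H(X)\ge2h$, and put $\beta=\operatorname{bal}(F,X)$. We must show that $1/\beta\le C(L/h)u(h)$. This is immediate if $\beta>1/8$. Otherwise, set $j=\lfloor1/(8\beta)\rfloor$. By (1), we have $1/(16\beta)\le j\le n^2/2$.

Let $Y$ and $Y'$ be independent sums of $j$ independent copies of $X$. Pass from $Y$ to $Y'$ by replacing one summand at a time. Conditioned on the other summands, each replacement changes $F(x+\text{sum})$ with probability at most $2\beta$. Thus, for every $x$, the probability $r=\Pr[F(x+Y)=1]$ satisfies
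$$\min(r,1-r)\le2r(1-r)=\Pr[F(x+Y)\ne F(x+Y')]\le2j\beta\le\tfrac14.$$
So $\operatorname{bal}(F,Y)\le1/4$. Let $T$ be another independent copy of $X$. Lemma 3.2 with $\delta=1/4$, followed by Lemma 2.2, yields
$$\frac h{64u(h)}\le I(T;T+Y)\le\frac{\log(jn+1)}j\le48\beta L.\qquad∎$$

*Proof of Theorem 1.5.* Taking logarithms in Lemma 3.3 gives
$$u(2h)\le\ln(2CL/h)+\ln u(h).\tag{2}$$
We claim that $u(h)\le C'\ln(16L/h)$ for all powers of two $h\in[2,L]$, where $C'$ is a large absolute constant. For $h=2$, this follows from (2), because $u(1)=O(L)$ by (1). For the induction step, use $\ln u\le u/2$ and $\ln(16L/h)\le\frac43\ln(8L/h)$ to get
$$u(2h)\le\ln(2CL/h)+\tfrac23C'\ln(8L/h)\le C'\ln(8L/h).$$

Given $X$ with $H(X)\ge4$, choose a power of two $h\ge2$ with $H(X)/4<h\le H(X)/2$. By Lemma 3.3 and the claim,
$$\operatorname{bal}(F,X)\ge q(2h)\ge\frac h{CC'L\ln(16L/h)},$$
which has the required form. ∎

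## 4 Lower Bound for PD Approximate Counting

We now prove Theorem 1.2. Fix a PD algorithm for $\mathrm{AC}_{c,n}$ with error $\varepsilon$, canonical function $F$ and $S$ states. Let $p(t)$ be the probability that it outputs $1$ after $t$ items.

Put $\gamma=1-2\varepsilon$, and fix any $\xi\in(0,\gamma^2/5)$. We assume that
$$\log S\le(\gamma^2-5\xi)L,\tag{3}$$
and derive a contradiction for all $n$ above a threshold that depends only on $\varepsilon$ and $\xi$.

### 4.1 Almost Periods

Set $m=\lfloor n/4\rfloor$ and $\ell=\lfloor n/L^3\rfloor$. We first write $p$ as a mixture of functions that have many almost periods.

**Lemma 4.1.** *There are a finitely supported random variable $V$, functions $p_v$ with values in $[0,1]$, and sets $B_v$ with $0\in B_v\subseteq[0,\ell]$, such that:*

1. *$p(t)=\mathbb E\,p_V(t)$ for all $t\ge m$;*
2. *$|p_v(t+d)-p_v(t)|\le2/\sqrt L$ for all $t\ge m$ and $d\in B_v$;*
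3. *$\mathbb E\log|B_V|\ge L-\log S-O(\sqrt L)$.*

*Proof.* Let $(W_t)$ be the Markov chain and $P$ its transition matrix. On $[0,m]$, the function $f(t)=I(W_t;W_m)$ is nondecreasing and takes values in $[0,L]$. Hence there is an interval $[s,s+\ell]\subseteq[0,m]$ on which $f$ increases by $O(L^{-2})$.

Let $\mu_t=P^{m-t}(W_t,\cdot)$ be the conditional law of $W_m$ given $W_t$. For $t\in[s,s+\ell]$, the Markov property gives
$$\mathbb E\,D_{\mathrm{KL}}(\mu_t\,\|\,\mu_s)=I(W_t;W_m\mid W_s)=f(t)-f(s)=O(L^{-2}).$$
By Pinsker's inequality, $\mathbb E\,d_{\mathrm{TV}}(\mu_t,\mu_s)=O(1/L)$. Call $t$ *good* if $d_{\mathrm{TV}}(\mu_t,\mu_s)\le1/\sqrt L$. Two applications of Markov's inequality show that, with probability $1-O(1/\sqrt L)$, at least half of the times in $[s,s+\ell]$ are good.

Define $V=W_s$, and let $p_v(t)$ be the probability of output $1$ at time $t$ given $W_s=v$. Let
$$B_v=\Big\{d\in[0,\ell]:\ d_{\mathrm{TV}}\big(P^{m-s+d}(v,\cdot),P^{m-s}(v,\cdot)\big)\le2/\sqrt L\Big\}.$$
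Item 1 is immediate. Item 2 holds because applying $P$ does not increase total variation distance.

For item 3, consider a trajectory on which at least half of the times are good. Some state is visited at $\ell/(2S)$ or more good times. Let $t_1$ be the last of these times, let $t$ be any of them, and put $d=t_1-t$. Since $W_t=W_{t_1}$, we have $\mu_t=\mu_{t_1}P^d$. Therefore
$$d_{\mathrm{TV}}(\mu_sP^d,\mu_s)\le d_{\mathrm{TV}}(\mu_sP^d,\mu_{t_1}P^d)+d_{\mathrm{TV}}(\mu_t,\mu_s)\le2/\sqrt L,$$
so $d\in B_V$. Thus $|B_V|\ge\ell/(2S)$ with probability $1-O(1/\sqrt L)$. As $|B_V|\ge1$ always and $\log\ell=L-O(\log L)$, item 3 follows. ∎

### 4.2 An Extremal Distribution of Shifts

Put $\eta=\gamma^2-3\xi$ and $\delta=\sqrt\xi/2$. For $h=\xi L/2$, Theorem 1.5 bounds $q(h)$ below by a positive constant that depends only on $\xi$. By Lemma 3.2, there is then a constant $\kappa=\kappa(\xi)>0$ with the following property. If $T$ on $[0,n]$ has $H(T)\ge\xi L$, and $X$ is finitely supported and independent of $T$, then
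$$I(T;T+X)<\kappa L\quad\Longrightarrow\quad\operatorname{bal}(F,X)>\tfrac12-\delta.\tag{4}$$
Fix an integer $J\ge2$ with $(1+1/\xi)/J<\kappa$. For large $n$, we have $J^J\ell\le n/2$.

For $0\le i\le J$, a *level-$i$ shift* is a random integer $X$ in $[0,J^i\ell]$ that is independent of $V$. A *level-$i$ message* for $X$ is a random integer $M$, jointly distributed with $(X,V)$, such that $M-X$ is always a sum of $J^i$ elements of $B_V$, with repetitions allowed. Define
$$R_i(X)=\min_MI(X;M\mid V),\qquad\Phi_i(X)=\eta H(X)-R_i(X),\qquad\phi_i=\max_X\Phi_i(X).$$
Here $M$ ranges over level-$i$ messages and $X$ over level-$i$ shifts. All alphabets are finite, so these extrema are attained and $R_i$ is continuous in the law of $X$. We have
$$\xi L\le\phi_0\le\phi_1\le\dots\le\phi_J\le L.\tag{5}$$

The sequence is monotone because $0\in B_v$, and the last inequality holds because $H(X)\le L$. For the first inequality, let $X$ be uniform on $[0,\ell]$, and obtain $M$ by adding a uniform element of $B_V$. By Lemma 4.1,
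$$I(X;M\mid V)\le\log(2\ell+1)-\mathbb E\log|B_V|\le\log S+O(\sqrt L).$$
Together with (3), this gives $\phi_0\ge\eta L-\log S-O(\sqrt L)\ge2\xi L-O(\sqrt L)$.

By (5), we can fix $i<J$ with $\phi_{i+1}-\phi_i\le L/J$. Let $T$ be a level-$i$ shift with $\Phi_i(T)=\phi_i$. Then $H(T)\ge\xi L$.

**Lemma 4.2.** *The sum $Y$ of $J$ independent copies of $T$ satisfies $\Phi_{i+1}(Y)\ge\phi_i$.*

*Proof.* Let $M$ be an optimal level-$i$ message for $T$. Let $(T_a,M_a)$, for $1\le a\le J$, be copies of $(T,M)$ that share the same $V$ and are independent given $V$. The $T_a$ are then i.i.d. and independent of $V$. Put $Y=\sum_aT_a$ and $U_a=(Y,T_1,\dots,T_{a-1})$.

The tuples $(T_1,\dots,T_J)$ and $(Y,T_1,\dots,T_{J-1})$ determine each other. The chain rule and data processing therefore give
$$JH(T)=H(Y)+\sum_{a<J}H(T_a\mid U_a),$$
$$JR_i(T)=I(T_1,\dots,T_J;M_1,\dots,M_J\mid V)\ \ge\ I\Big(Y;\sum_aM_a\ \Big|\ V\Big)+\sum_{a<J}I(T_a;M_a\mid U_a,V).$$
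The sum $\sum_aM_a$ is a level-$(i+1)$ message for $Y$. Conditioned on any value of $U_a$, the variable $T_a$ is a level-$i$ shift and $M_a$ is a level-$i$ message for it. Hence
$$\eta H(T_a\mid U_a)-I(T_a;M_a\mid U_a,V)\le\phi_i.$$
Subtracting the second relation from $\eta$ times the first gives $J\phi_i\le\Phi_{i+1}(Y)+(J-1)\phi_i$. ∎

From now on, let $X$ be a level-$(i+1)$ shift that maximizes
$$\Psi(X)=\Phi_{i+1}(X)-\xi\,I(T;T+X),$$
where $T$ is taken independent of $X$. Let $M$ be an optimal level-$(i+1)$ message for $X$.

Lemma 2.2 gives $I(T;T+Y)\le L/J$ for an independent copy of the sum $Y$. Comparing $X$ with $Y$ and using Lemma 4.2, we get
$$\phi_{i+1}-\xi I(T;T+X)\ge\Psi(X)\ge\Psi(Y)\ge\phi_i-\xi L/J.$$
Hence $I(T;T+X)\le(1+1/\xi)L/J<\kappa L$, and (4) implies
$$\operatorname{bal}(F,X)>\tfrac12-\delta.\tag{6}$$

**Lemma 4.3.** *For every $\{\pm1\}$-valued function $z$ of $X$, we have $\operatorname{Var}(\mathbb E[z\mid V,M])\le\eta+\xi$.*

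*Proof.* For $\theta\in(0,1)$, let $Z$ equal $z$ with probability $(1+\theta)/2$ and $-z$ otherwise, using independent noise. Conditioned on either value of $Z$, the variable $X$ is still a level-$(i+1)$ shift, and $M$ is still a message for it. Write
$$\Psi(X)=(\eta+\xi)H(X)-R_{i+1}(X)-\xi H(T+X).$$
Averaging the maximality of $X$ over the two conditional laws gives
$$\Psi(X)\ge(\eta+\xi)H(X\mid Z)-I(X;M\mid V,Z)-\xi H(T+X\mid Z).$$
The variable $Z$ is independent of $(V,M)$ given $X$, and it is independent of $V$. Thus $I(X;M\mid V,Z)=R_{i+1}(X)-I(Z;V,M)$. Since also $H(T+X\mid Z)\le H(T+X)$, we obtain
$$I(Z;V,M)\le(\eta+\xi)\,I(Z;X).\tag{7}$$

Now $h_2\big(\frac{1+r}2\big)=1-\frac{r^2}{2\ln2}+O(r^4)$. As $\theta\to0$, this gives
$$I(Z;V,M)=\frac{\theta^2}{2\ln2}\operatorname{Var}(\mathbb E[z\mid V,M])+O(\theta^4),\qquad I(Z;X)=\frac{\theta^2}{2\ln2}\operatorname{Var}(z)+O(\theta^4).$$
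Divide (7) by $\theta^2$, let $\theta\to0$, and use $\operatorname{Var}(z)\le1$. ∎

### 4.3 Concluding the Proof of Theorem 1.2

By (6), there is a query $x$ such that $z=2F(x+X)-1$ satisfies $|\mathbb Ez|<2\delta=\sqrt\xi$. Both values of $z$ occur, so $x+X$ sometimes exceeds $n$ and is sometimes at most $cn$. Since $X\in[0,n/2]$, we always have
$$m\le x+X\le(c+1)n.$$
The PD guarantee therefore applies, and gives $z\cdot(2p(x+X)-1)\ge\gamma$ for every value of $X$.

The difference $M-X$ is a sum of at most $J^J$ elements of $B_V$. By item 2 of Lemma 4.1,
$$|p_V(x+M)-p_V(x+X)|\le2J^J/\sqrt L=o(1).$$
Let $g=2p_V(x+M)-1$, which lies in $[-1,1]$ and is a function of $(V,M)$. Since $V$ is independent of $X$, item 1 of Lemma 4.1 gives $\mathbb E[zg]\ge\gamma-o(1)$.

Put $w=\mathbb E[z\mid V,M]$. Then $\mathbb E|w|\ge\mathbb E[wg]=\mathbb E[zg]$, and so
$$\operatorname{Var}(w)\ge(\mathbb E|w|)^2-(\mathbb Ez)^2\ge\gamma^2-\xi-o(1).$$
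However, Lemma 4.3 gives $\operatorname{Var}(w)\le\eta+\xi=\gamma^2-2\xi$. This contradiction refutes (3) for large $n$. No estimate depended on $c$, and $\xi$ was arbitrarily small, so Theorem 1.2 follows. ∎

## 5 Upper Bound for PD Approximate Counting

This section proves Theorem 1.3. The idea is to choose a canonical function for which, at every stream length, most residues of the length can be omitted individually without harm.

We use Morris's counter in the following form [Mor78, NY22]. For every fixed $\delta>0$, using $O_\delta(\log\log N)$ bits, one can estimate the length $t\le N$ by a number $\tilde t$ such that $|\tilde t-t|\le\delta t$ with probability at least $1-\delta$. Call such an estimate *accurate*. We take $\delta$ sufficiently small in terms of $c$ and $K$. One extra bit detects the empty stream, so assume $t\ge1$.

### 5.1 Reduction to One Threshold

Put $\beta=(c-1)/2$ and $n_k=c^k$ for $0\le k\le\log_cN$. We will define bits $F_k(t)$ that equal $0$ for $t\le n_k$ and equal $1$ for $t\ge(1+\beta)n_k$. The canonical output is $c^{\sum_kF_k(t)}$. If $c^k\le t<c^{k+1}$, the exponent is $k$ or $k+1$, so the output is a $c$-approximation.

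An accurate estimate determines $F_k(t)$ unless $t$ is within a factor $1+O(\delta)$ of the interval $[n_k,(1+\beta)n_k]$. For each $t$, this happens for at most one $k$. It therefore suffices to bound the error in computing this one bit.

By Bertrand's postulate, there are distinct primes $p_1,\dots,p_K$ of size $\Theta(N^{1/K})$ whose product $Q$ is at least $cN$. Choose integers $a_j$ with $\sum_ja_j/p_j=1/Q$. For a positive integer $A_k$ specified below, put
$$y_j=\frac{a_jA_k(t-n_k)}{p_j},\qquad\tau=\sum_{j=1}^Ky_j=\frac{A_k(t-n_k)}Q.$$
The fractional part $\{y_j\}$ is determined by $t\bmod p_j$. In both parts we will have $A_k=O(Q/n_k)$. So, for the relevant $k$, an accurate estimate of $t$ gives an estimate $\tilde\tau$ with $|\tilde\tau-\tau|\le2^{-K-2}$.

### 5.2 Proof of Part (a)

Let $A_k=\lceil Q/(\beta n_k)\rceil$, and define
$$D=\sum_{j=1}^K2^{-j}\lfloor2^jy_j\rfloor-2^{-K-1}=\tau-\sum_{j=1}^K2^{-j}\{2^jy_j\}-2^{-K-1}.$$
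Set $F_k(t)=1$ if and only if $D>0$. Since $\tau-1<D<\tau$, this bit has the required values on both sides of the interval $[n_k,(1+\beta)n_k]$. Note that $D$ is an odd multiple of $2^{-K-1}$.

The algorithm picks $i\in\{1,\dots,K\}$ uniformly at random. It stores $i$, a Morris counter, and the residues $t\bmod p_j$ for all $j\ne i$. This takes $(1-1/K)\log N+O(\log\log N)$ bits.

Condition on an accurate estimate. The first expression for $D$ shows that the stored residues determine $D$ modulo $2^{-i}$. The second confines $D$ to a known interval of length at most $2^{-i}+2^{-K-1}<2^{1-i}$. So there are at most two candidates for $D$, and two candidates differ by $2^{-i}$. The algorithm decides as follows.

- If all candidates have the same sign, it uses that sign.
- Otherwise, it uses the candidate of larger absolute value with probability $\rho_i=2^{i-1-K}$, and the other candidate with probability $1-\rho_i$.

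Equal absolute values can occur only for $i=K$, where $\rho_K=1/2$, so ties may be broken arbitrarily. Given $i$, the error probability is at most
$$\begin{cases}0&\text{if }|D|>2^{-i},\\1-\rho_i&\text{if }2^{-i-1}<|D|<2^{-i},\\\rho_i&\text{if }|D|\le2^{-i-1}.\end{cases}$$

If the middle case holds for some index $f$, these bounds sum over $i$ to
$$1-\rho_f+\sum_{i<f}\rho_i=1-2^{-K}.$$
If it holds for no index, they sum to at most $\sum_{i\le K}\rho_i=1-2^{-K}$. The overall error is thus at most $(1-2^{-K})/K+\delta$, which is at most $1/K$ for small $\delta$. ∎

### 5.3 Proof of Part (b)

Let $A_k=(K+1)\lceil Q/(\beta n_k)\rceil$, and define
$$D=\sum_j\lfloor y_j\rfloor-\tfrac12=\tau-\sum_j\{y_j\}-\tfrac12.$$
Again set $F_k(t)=1$ if and only if $D>0$. This bit has the required values because $\tau-K-1<D<\tau$. Moreover, $|D|\ge1/2$.

The algorithm stores a uniform index $i$, a Morris counter, and only the residue $t\bmod p_i$. This takes $\frac1K\log N+O(\log\log N)$ bits. It computes
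$$\tilde D=\tilde\tau-K\{y_i\}-\tfrac12.$$

Condition on an accurate estimate. For the relevant $k$, we have $-\frac12\le\tilde\tau\le2K+\frac52$, and hence $|\tilde D|\le4K$. The average of $\tilde D$ over $i$ is within $1/4$ of $D$, so it has the sign of $D$ and absolute value at least $1/4$.

The algorithm declares $F_k(t)=1$ with probability $\frac12+\tilde D/(8K)$, clipped to $[0,1]$ if the estimate was inaccurate. Its success probability is at least $\frac12+\frac1{32K}-\delta$, which is at least $\frac12+\frac1{40K}$ for small $\delta$. ∎

## 6 Shift Finding Algorithm

Finally, we prove Theorem 1.6. Both algorithms repeatedly ask the most balanced query. A query on which two shifts in $[0,n]$ disagree must lie in $[1,cn]$, so all queries below are legal.

**Deterministic algorithm.**

1. Let $\mathcal C=[0,n]$.
2. While $|\mathcal C|>1$, let $X$ be uniform on $\mathcal C$, query an $x$ that attains $\operatorname{bal}(F,X)$, and delete from $\mathcal C$ all shifts that are inconsistent with the answer.
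3. Return the remaining shift.

The true shift is never deleted. Every query deletes at least one shift, because any two shifts are separated.

Suppose $2^r\le|\mathcal C|<2^{r+1}$ with $r\ge4$. By Theorem 1.5, either answer deletes an $\Omega(r/(L\log L))$ fraction of $\mathcal C$. The size therefore leaves this range within $O((L/r)\log L)$ queries. Summing over $r\le L$ gives $O(L\log^2L)$ queries, and the last $15$ candidates take $O(1)$ more.

**Randomized algorithm.** By Yao's minimax principle, it suffices to give, for every prior distribution of $s^*$, a deterministic algorithm with error at most $1/10$ under that prior. Let $X$ have the current posterior distribution. As long as $H(X)\ge4$, query an $x$ that attains $\operatorname{bal}(F,X)$.

The answer is a function of $X$, so the expected decrease in entropy is exactly $h_2(\operatorname{bal}(F,X))$. Put $y=H(X)/L$ and $b_0=c_0y/\log(2/y)$, so that $b_0\le y/2$. By Theorem 1.5, the expected decrease is at least
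$$h_2(b_0)\ge b_0\log(1/b_0)\ge c_0y=\frac{c_0}L\,H(X).$$

Let $E_k$ be the posterior entropy after $k$ queries if the process is still running, and let $E_k=0$ otherwise. Then $\mathbb E[E_k]\le(1-c_0/L)^kL$. While the process runs, $E_k\ge4$. By Markov's inequality, it stops within $\lceil(L/c_0)\ln(5L)\rceil$ queries with probability at least $19/20$. We abort if it does not.

When the process stops, the posterior entropy is below $4$. Applying Markov's inequality to the negative logarithm of the posterior mass shows that, with probability at least $19/20$, the true shift has mass at least $2^{-80}$. There are only $O(1)$ such shifts, and $O(1)$ separating queries eliminate all but one of them. The algorithm makes $O(L\log L)$ queries in total and errs with probability at most $1/10$. ∎
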